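# EXACT CRITERIA FOR INFINITE-SCALE PERCOLATION IN BRANCHING DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Mezhlumian and Molchanov found a sufficient condition and a different necessary condition for percolation of the black cubes produced by a branching diffusion. For ordered parameter spaces we obtain conditions that match, in every dimension and for every subdivision factor. They are built from inequalities that each involve finitely many generations. It follows that the critical probability of planar Mandelbrot percolation is computable, and that the sheet transition is always discontinuous. We also prove that homogeneous diffusion on a segment has no transition: its black cubes always percolate.

## 1 INTRODUCTION

Random sets built by repeated subdivision serve as models of turbulence, fracture and inflationary cosmology. Their connectivity depends on infinitely many scales, and it is not clear that finitely many scales can determine it. Mezhlumian and Molchanov [1] studied a subdivision governed by a branching diffusion, in which a cube turns black when its particle is absorbed. Their sufficient and necessary conditions for percolation do not meet. In their basic example, which has one parameter $\zeta$, they found percolation for $\zeta\le3.29$ and expected a critical value nearby.

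Later work has mostly concerned a single type of particle, that is, Mandelbrot's fractal percolation. In the plane its transition is discontinuous [2,3]. In higher dimensions black paths are blocked by white sheets [4,5], and the sheet transition is known to be discontinuous for large subdivision factors [6]; see the survey [7]. In the plane, Don [8] constructed lower bounds converging to the critical probability, without a rate. We know of no computable upper bounds that have been shown to converge. For a related model, the three-dimensional Brownian loop soup, Gao [9] recently proved that several thresholds coincide and that there is a single cluster above them, leaving the critical intensity open.

Section 2 formulates the problem and Section 3 collects preliminary estimates. In Section 4 we obtain the following results.

* For general diffusions, we give a necessary and sufficient condition for the black cubes to form a single cluster (Theorems 1 and 2).
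* For ordered types started from the top type, the same condition is necessary and sufficient for percolation, including at the critical point (Theorem 2). Moreover, $n$ generations locate that point from both sides to within $C(\log n)^D/n$, where $D$ is the dimension (Theorem 3).
* For ordered types and any initial law, we give a necessary condition which is also sufficient away from the critical point (Theorem 4).

The main new step is Proposition 5, which passes from finitely many generations to all of them. Section 5 treats the example of [1] and Mandelbrot's model. Section 6 states what remains open.

## 2 THE PROBLEM

Fix integers $D,k\ge2$. A cube of level $j$ is a closed cell of the grid $k^{-j}\mathbb Z^D$. Distances are taken in the maximum norm.

Particles diffuse on a manifold $\mathcal M$ with absorbing boundary $\Gamma$. Put $E=\mathcal M\setminus\Gamma$. Let $K(x,dy)$ be the probability that a particle born at $x$ branches before absorption, and does so in $dy$. The unit cubes receive independent *types* with a law $\gamma$ on $E$. Independently, each of the $k^D$ children of a white cube of type $x$ is white with type in $dy$ with probability $K(x,dy)$, and is black otherwise.

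Assume that $p=\sup_xK(x,E)$ lies in $(0,1)$, and write $K=pP$. Complete $P$ to a Markov kernel by adding an absorbing type $0$. The model can then be built as follows:

* propagate types from parents to children by $P$;
* independently, *mark* every cube of positive level with probability $1-p$;
* call a cube black if it is marked or has type $0$.

The maximal black cubes have the law considered in [1]. We keep $P$ fixed, let $p$ vary, and write $\mathbf P_{\gamma,p}$ for the resulting law. When $E$ is one point, this is Mandelbrot's model with retention probability $p$.

We use two classes of kernels.

A kernel is **regular** if $\mathcal M$ is compact, the map $x\mapsto K(x,\cdot)$, extended by zero on $\Gamma$, is continuous in total variation, and the measures $K(x,\cdot)$, $x\in E$, are mutually absolutely continuous. This covers uniformly elliptic diffusions with smooth coefficients and positive branching rate in a bounded connected smooth domain.

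A kernel is **ordered** if $h\in E\subset(0,h]$ for some $h$, the function $P(x,(y,h])$ is nondecreasing in $x$ for every $y\ge0$, and the following bounds hold. With $\pi=P(h,\cdot)$ and $\theta(x)=P(x,E)>0$, there are a constant $M\ge1$ and a probability measure $\nu$ on $E$ such that
$$
M^{-1}\pi\le \frac{P(x,\cdot)|_E}{\theta(x)}\le M\nu,\qquad \int\theta\,d\pi\ge M^{-1}. \tag{1}
$$
Note that $\theta(h)=1$. We write $\gamma=h$ when all unit cubes have type $h$.

Mandelbrot's model is ordered. So is every diffusion on $[0,h]$ that is absorbed at $0$ and reflected at $h$, with smooth coefficients and with positive diffusivity and branching rate on $[0,h]$. Indeed, monotonicity follows by letting two trajectories coalesce when they meet, after a time change making the branching rate constant. The one-dimensional Green function formula shows that $K(x,\cdot)$ has density comparable to $\min(x,y)$. Hence the middle measure in (1) has density comparable to $\min(1,y/x)$, and (1) holds with $\nu$ uniform.

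A *chain* is a finite sequence of black cubes, each intersecting the next. *Clusters* are the classes of black cubes joined by chains. The black set $\mathsf B$ *percolates* if it has an unbounded cluster. By ergodicity, this event has probability zero or one.

**Problem.** Decide whether $\mathsf B$ percolates, using probabilities that each involve finitely many cubes.

**Note.** In [1] consecutive cubes must meet along a face. This gives the same clusters almost surely. Two intersecting cubes share a grid vertex, and every grid vertex is surrounded by $2^D$ marked cubes at arbitrarily high levels.

## 3 PRELIMINARY

Let $U=[0,1]^D$. For a cube $V$ and an integer $t\ge1$, let $V[t]$ be the concentric cube with side $2t+1$ times that of $V$. Let $\mathcal A(V,t)$ be the event that a chain in $V[t]$ joins $V$ to $\partial V[t]$. "At depth $n$" means that only black cubes of level at most $n$ are used.

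Fix a rational $\kappa\in(0,k^{-D}]$, and assume throughout that $p\le1-\kappa$. Put $\eta=16^{-529}$. Let $r$ be the least positive integer for which
$$
R=4r,\qquad T=\lceil D\log_2R\rceil,\qquad w=\lfloor r/T\rfloor
$$
satisfy $TR^D(1-\kappa^2)^w\le\eta/2$. Set
$$
\beta=\frac{\eta}{2R^D},\qquad \delta=(2\cdot3^D)^{-(4R+1)^D}.
$$
Our criteria use the blocking probabilities
$$
b_{L,n}(\gamma,p)=\mathbf P_{\gamma,p}\{\mathcal A([0,L]^D,R)\text{ fails at depth }n\},\qquad L=1,2,\dots
$$
They increase with $p$. As $n\to\infty$ they decrease to $b_{L,\infty}$, the blocking probability at full depth.

Let $b_n(p)$ be the supremum, over deterministic types of the unit cubes, of the probability that $\mathcal A(U,R)$ fails at depth $n$.

For an ordered kernel, generate each type as a nondecreasing function of the parent's type and an independent uniform variable. This coupling shows that $b_n(p)=b_{1,n}(h,p)$, which is a polynomial in $p$. It also shows, by Harris's inequality, that events decreasing in the set of black cubes are positively correlated.

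**Proposition 1.** *If $b_{L,\infty}(\gamma,p)\ge1-\delta$ for some $L$, then for some $c,C>0$ and all $t$,*
$$
\mathbf P_{\gamma,p}\{\mathcal A(U,t)\}\le Ce^{-ct}. \tag{2}
$$
*In particular, $\mathsf B$ does not percolate.*

*Proof.* Tile space by translates of $[0,L]^D$, and call a tile $V$ bad if $\mathcal A(V,R)$ occurs. For $t>(2R+1)L$, the event $\mathcal A(U,t)$ produces a self-avoiding path of $m=\lfloor t/L\rfloor$ bad tiles, the first meeting $U$ and each meeting the next. There are at most $3^{Dm}$ such paths. Each contains at least $m/(4R+1)^D$ tiles whose states are independent. The total probability is at most $2^{-m}$. ∎

The next estimate says that large clusters contain large cubes. A statement of the same kind for loops appears in [9].

**Proposition 2.** *Fix all types. Let $\mathcal S$ be a deterministic family of cubes of positive level, lying in $N$ unit cubes and containing all positive-level ancestors of its members. Let $\ell\ge1$. The probability that the black members of $\mathcal S$ have a cluster of diameter at least $1$ with no cube of level at most $\ell$ is bounded by*
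$$
N\sum_{i\ge\ell}k^{D(i+1)}p^{k^i}.
$$

*Proof.* Let $i+1$ be the smallest level in such a cluster. Condition on the black members of $\mathcal S$ of level greater than $i$. At most $Nk^{D(i+1)}$ of their clusters contain a cube of level $i+1$. A cluster of diameter at least $1$ has at least $k^i$ ancestors at level $i$, and all of these must be unmarked. This has conditional probability at most $p^{k^i}$. Sum over $i$. ∎

In particular, a finite union of unit cubes contains only finitely many clusters of diameter at least $1$. By König's argument, an unbounded cluster then contains a path to infinity. Thus our definition of percolation agrees with that of [1].

**Proposition 3.** *Let the kernel be ordered, $p\ge\kappa$, and $b_{L,n}(\gamma,p)\ge\alpha>0$. Under $\mathbf P_{\pi,p}$, with probability at least $g$, every chain in $U[2]$ at depth $n$ has diameter less than $1/2$. Here $g>0$ is computable from $D,k,M,\kappa,L,\alpha$.*

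*Proof.* Choose $i$ with $(2R+1)Lk^{-i}<1/2$. If a cube has type distributed as $\pi$, then (1) and Jensen's inequality bound the joint law of its children's types below by $M^{-2k^D}\pi^{\otimes k^D}$. Iterate this bound down to level $i+1$, and require that $U[2]$ contain no marks down to that level.

At the cost of a fixed positive factor, we may therefore suppose that there are no black cubes down to level $i+1$, and that the types at this level are independent with law $\pi$. This process arises by giving type $h$ to all cubes of level $i$ and erasing the marks of level $i+1$. Its black set is therefore stochastically smaller than that of $\mathbf P_{\gamma,p}$ scaled by $k^{-i}$.

Extend the process to all of space, and cover $U[2]$ by $N$ grid-aligned tiles $V$ of side $Lk^{-i}$. A chain of diameter at least $1/2$ produces $\mathcal A(V,R)$ for one of them. By Harris's inequality, all these events fail at depth $n$ with probability at least $\alpha^N$. ∎

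Finally, suppose that each unit cube is in addition *painted* black with probability $s$. Let $A=\mathcal A(V,t)$, where $V$ is a union of unit cubes. Let $I_x$ be the probability that resampling the unit cube $x$, with its paint and descendants, changes the indicator of $A$. Then $I_x$ is at most twice the probability that $A$ fails but holds once $x$ is painted. The Efron–Stein inequality and Russo's formula give
$$
\mathbf P(A)(1-\mathbf P(A))\le\frac12\sum_xI_x\le(1-s)\frac{d}{ds}\mathbf P(A). \tag{3}
$$

## 4 INFINITE-SCALE PERCOLATION

### The sufficient condition

Suppose that $b_n(p)<\beta$. Fix $j\ge1$, condition on the types of level $j$, and rescale so that these cubes have unit size. Their marks and their families of descendants are all independent.

For each unit cube $x$, choose by a fixed rule a chain $c_x$ of smaller black cubes realizing $\mathcal A(x,R)$. It exists with probability at least $1-\beta$. Write $\Lambda_t=[-t,t]^D$.

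**Definition 1.** The block $\Lambda_r$ is *joined* if all $c_x$ with $x\subset\Lambda_{2r}$ exist, and those with $x\subset\Lambda_r$ are connected to each other through these chains and the marked unit cubes of $\Lambda_{2r}$. The same definition applies to the translates $rz+\Lambda_r$, $z\in\mathbb Z^D$.

**Proposition 4.** *A block is joined with probability at least $1-\eta$.*

*Proof.* We adapt the halving argument of Benjamini and Tassion [10]. All the required chains exist except with probability $R^D\beta=\eta/2$. Condition on them.

Let $t_i=2r-iw$ for $0\le i\le T$. At stage $i$, use the chains and the marked unit cubes between $\Lambda_{t_i}$ and $\partial\Lambda_{2r}$. Let $N_i$ count the resulting clusters that contain some $c_x$ with $x\subset\Lambda_{t_i}$. Then $N_0\le R^D$.

Call one of these clusters *inner* if it contains some $c_x$ with $x\subset\Lambda_{t_{i+1}}$. If only one cluster is inner, then $N_{i+1}=1$.

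Otherwise, fix an inner cluster $\mathcal C$ and one of the $w$ layers of unit cubes between $\Lambda_{t_{i+1}}$ and $\partial\Lambda_{t_i}$. Every inner cluster meets this layer. The layer contains two equal or intersecting cubes, one meeting $\mathcal C$ and the other meeting a different cluster counted by $N_i$. If every cube of the layer meets $\mathcal C$, take a cube meeting another inner cluster. If not, connectedness of the layer gives neighbours $y,y'$ of which only $y$ meets $\mathcal C$, and we use the cluster of $c_{y'}$.

Both cubes are marked with probability at least $\kappa^2$, independently in different layers and independently of earlier stages. Hence, except with probability $R^D(1-\kappa^2)^w$, every inner cluster merges with another counted cluster. In that case $N_{i+1}\le N_i/2$. So $N_T=1$ except with a further probability $\eta/2$. ∎

Adjacent joined blocks share a chain $c_x$. Blocks whose indices are at distance at least $12$ are independent. In a two-dimensional array, a self-avoiding path of $m$ blocks, with diagonal steps allowed, contains at least $m/23^2$ independent blocks. Thus a given block starts such a path of unjoined blocks with probability at most $8^m\eta^{m/529}=2^{-m}$. By planar duality, joined blocks cross an $m_1\times m_2$ array in the first direction with probability at least $1-m_12^{-m_2}$.

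Now take any rectangular box whose corners are grid vertices. Place an array through it, protruding from two opposite faces and keeping distance $6r$ from the other faces. We can take $m_1,m_2$ of order $k^j$. Letting $j\to\infty$, we find that almost surely every such box is crossed in every coordinate direction by a chain inside it. Almost surely every box also contains a black cube.

Given black cubes $Q,Q'$, choose a black cube $Q_0\subset Q$ and a vector $v$ with $Q_0+v\subset Q'$. Choose successively black cubes $Q_i\subset Q_{i-1}+v_ie_i$ for $i=1,\dots,D$. Consecutive cubes either intersect or are joined by a crossing of the box between them, and $Q_D\subset Q'$. We have proved:

**Theorem 1.** *For any kernel, suppose that*
$$
b_n(p)<\beta\quad\text{for some }n. \tag{4}
$$
*Then, for every $\gamma$, almost surely every grid box is crossed in every direction and all black cubes form one cluster. In particular, $\mathsf B$ percolates.*

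### Exactness of the sufficient condition

Suppose now that (4) fails.

First let the kernel be regular. Consider the assignments of types in $\mathcal M$ to the unit cubes of $U[R]$ for which the blocking probability at depth $n$ is at least $\beta$. These form nonempty compact sets, decreasing in $n$. Hence some assignment has blocking probability at least $\beta$ at full depth.

Record for each first-level cube of $U[R]$ either that it is black or, if it is white, its type. By regularity, the law of this record under the chosen assignment is absolutely continuous with respect to its law under any $\gamma$. Therefore $b_{1,\infty}(\gamma,p)>0$.

The event $\mathcal A(U,R)$ does not depend on the contents of $U$. So, with positive probability, it fails and $U$ contains a black cube, whose cluster is then confined to $U[R]$. By the ergodic theorem there are infinitely many bounded clusters.

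Next let the kernel be ordered and $\gamma=h$. As in [2], we magnify the picture by $k$. Replace the types of the former first-level cubes by $h$, which only removes black cubes. The result is $\mathbf P_{h,p}$ with unit cubes painted with probability $1-p$.

Let $a(s)$ be the probability of $\mathcal A([0,kL]^D,R)$ with painting probability $s$. Then $1-a(1-p)\ge b_{L,\infty}$ and $1-a(0)=b_{kL,\infty}$. By (3), the function $(1-s)a(s)/(1-a(s))$ is nondecreasing. Thus, whenever $b_{L,\infty}>0$,
$$
\frac{1-b_{kL,\infty}}{b_{kL,\infty}}\le p\,\frac{1-b_{L,\infty}}{b_{L,\infty}}.
$$
Since $b_{1,\infty}\ge\beta$, we get $1-b_{k^m,\infty}\le p^m/\beta$. Proposition 1 applies for large $m$.

Finally, in the ordered case the failure of (4) is a closed condition on $p$, because each $b_n$ is a polynomial. Since $\kappa$ may be taken arbitrarily small, we obtain:

**Theorem 2.** *(a) For a regular kernel and any $\gamma$, condition (4) is necessary and sufficient for the black cubes to form one cluster. If it fails, there are almost surely infinitely many bounded clusters.*

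*(b) For an ordered kernel and $\gamma=h$, condition (4) is necessary and sufficient for percolation. There is $p_*\le1$ such that the black cubes form one cluster for $p<p_*$, while (2) holds for $p_*\le p<1$.*

Note that $p_*\ge k^{-D}$, since the white cubes die out for smaller $p$.

### The necessary condition

To exclude percolation by Theorem 2, one must check infinitely many inequalities. We now show that a single inequality suffices, at the price of a small change in $p$.

Local comparison of pivotal events goes back to Aizenman and Grimmett [11]. Interpolation at the cost of a parameter change was used in [12,13] to remove long-range dependence. Here we must add infinitely many small scales, all equally dense. We pay for each new level at an earlier level, with a fixed lag chosen by the pigeonhole principle.

**Proposition 5.** *Let the kernel be ordered, $L\ge1$ and $\alpha>0$. There is a constant $C$, computable from $D,k,M,\kappa,L,\alpha$, with the following property. For $n\ge2$ put*
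$$
\varepsilon_n=\varepsilon_n(L,\alpha)=C\,\frac{(\log n)^D}{n}.
$$
*If $\kappa\le p\le1-\kappa-\varepsilon_n$ and $b_{L,n}(\gamma,p)\ge\alpha$, then*
$$
b_{L,\infty}(\gamma,p+\varepsilon_n)\ge b_{L,n}(\gamma,p). \tag{5}
$$

*Proof.* The constants $C_1,C_2,C_3$ below are computable from the listed quantities.

*Step 1: choice of the lag.* Let $\ell\ge1$ be the least integer with $(1-\kappa)^{k^\ell}\le n^{-2}$. Then $k^\ell\le C_1\log n$. We may assume that $\ell\le n/2$, since enlarging $C$ makes the assertion vacuous for the finitely many other $n$.

Consider a reference model in $U[1]$. A set $\sigma$ of its unit cubes is painted. The others receive independent types of law $\nu$ and evolve with parameter $p$. Call the painted cubes, and the black cubes of level at most $\ell$ in the other unit cubes, *anchors*. Let $J_u^\sigma$ be the event that two anchors are joined within $U[1]$ at depth $u+1$ but not at depth $u$.

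There are at most $2\cdot3^Dk^{D\ell}$ anchors. Each occurrence of $J_u^\sigma$ with $u\ge\ell$ reduces the number of their connectivity classes. Hence $\sum_{u\ge\ell}\mathbf P(J_u^\sigma)\le2\cdot3^Dk^{D\ell}$. We can therefore fix $u\in[\ell,n-1]$ with
$$
\sum_\sigma\mathbf P(J_u^\sigma)\le C_2\frac{(\log n)^D}{n}. \tag{6}
$$

*Step 2: the interpolation.* Put $V=[0,L]^D$, and call $\mathcal A(V,R)$ a *crossing*. Only *active* black cubes may be used. Initially these are the ones of level at most $n$.

For $m=n,n+1,\dots$, put $j=m-u\ge1$ and visit the level-$j$ cubes $Q\subset V[R]$ one at a time. At each visit perform two operations:

1. For each level-$j$ cube in $Q[2]$, raise its probability of being unmarked by $\varepsilon'=5^{-D}\varepsilon_n$.
2. Activate level $m+1$ inside $Q$.

No probability is raised more than $5^D$ times, so all remain in $[p,p+\varepsilon_n]$. While level $j$ is being visited, all deeper levels still have parameter $p$. We shall show that no visit decreases the probability of having no crossing. Then (5) follows by monotonicity and by letting $m\to\infty$.

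Fix a visit, and rescale so that level $j$ becomes level $0$. Call a unit cube *covered* if it lies in a black cube, lies in $V$, or lies outside the interior of $V[R]$. Call an active black cube *fine* if it lies in an uncovered unit cube. Fine cubes have levels between $1$ and $u+1\le n$. A crossing exists exactly when a chain of covered and fine cubes leads from a unit cube of $V$ to one outside $V[R]$.

Let $H$ be the event that there is a crossing when all unit cubes of $Q[2]$ are marked. Let $\mathrm{Piv}$ be the event that $H$ occurs but there is no crossing when all these marks are erased. Both events refer to the state before operation 2, and neither depends on these $5^D$ marks.

*Step 3: the gain.* On $\mathrm{Piv}$, the absence of a crossing is a nonconstant monotone function of these marks. Each configuration of the marks has probability at least $\kappa^{5^D}$. By Russo's formula, operation 1 increases the probability of no crossing by at least
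$$
\varepsilon'\kappa^{5^D}\,\mathbf P(\mathrm{Piv}). \tag{7}
$$

*Step 4: a loss forces a local merger.* Suppose that operation 2 creates a crossing where there was none. A *local cluster* will mean a cluster of covered and fine cubes within $Q[1]$, before that operation. We claim that two distinct local clusters of diameter at least $1$ become joined within $Q[1]$.

Take a new crossing, and a maximal run of it inside $Q[1]$ that uses a newly activated cube. The part of the run before its first new cube either contains a covered cube or joins $\partial Q[1]$ to $Q$. It therefore belongs to a local cluster of diameter at least $1$. The same holds for the part after the last new cube. If these two clusters were equal for every such run, we could reroute all the runs and obtain an old crossing. This proves the claim.

Define anchors as in Step 1, with covered cubes in place of painted ones. One of the following events must then occur:

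* $\mathcal E_1$: a local cluster of diameter at least $1$ contains no anchor;
* $\mathcal E_2$: two anchors are joined within $Q[1]$ at depth $u+1$ but not at depth $u$.

Here we used that the configurations before and after operation 2 both lie between depths $u$ and $u+1$.

Let $\mathcal F$ be the $\sigma$-field generated by:

* all types and marks of cubes larger than $Q$;
* all types and marks of unit or smaller cubes outside $Q[2]$;
* for each unit cube of $Q[2]$, its mark and whether its type is $0$.

It determines $H$ and the covered cubes. Given $\mathcal F$, the uncovered cubes of $Q[2]$ have independent types, whose laws lie between $M^{-1}\pi$ and $M\nu$ by (1).

Apply Proposition 2 to $\mathcal E_1$, and the upper bound $M\nu$ together with (6) to $\mathcal E_2$. For $\mathcal E=\mathcal E_1\cup\mathcal E_2$ this gives
$$
\mathbf P(\mathcal E\mid\mathcal F)\le3^D\sum_{i\ge\ell}k^{D(i+1)}(1-\kappa)^{k^i}+M^{3^D}C_2\frac{(\log n)^D}{n}\le C_3\frac{(\log n)^D}{n}=:e_n. \tag{8}
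$$
In the sum we used $(1-\kappa)^{k^i}\le n^{-1}(1-\kappa)^{k^i/2}$ for $i\ge\ell$.

*Step 5: the loss.* In the state before operation 2, define two events:

* $F$: there is no crossing after the fine cubes in $Q[1]$ are deleted;
* $G$: every chain of fine cubes in $Q[2]$ has diameter less than $1/2$.

On $F\cap G$ there is no crossing. Indeed, consider a crossing and a maximal run of fine cubes in it that uses a cube of $Q[1]$. On $G$ this run stays in $Q[2]$ and has diameter less than $1/2$. The covered unit cubes preceding and following it are thus at distance less than $1$, so they intersect. The run can therefore be deleted. Deleting all such runs contradicts $F$.

Proposition 3 and the lower bound $M^{-1}\pi$ give $\mathbf P(G\mid\mathcal F)\ge g':=M^{-5^D}g$. Both $F$ and $G$ decrease with the set of fine cubes. Harris's inequality, applied conditionally on $\mathcal F$, yields
$$
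\mathbf P(F\mid\mathcal F)\le\frac1{g'}\,\mathbf P(\text{no crossing}\mid\mathcal F). \tag{9}
$$

A loss implies $\mathcal E\cap F\cap H$. Given $\mathcal F$, the event $\mathcal E$ depends only on the cubes of $Q[1]$, and $F$ only on the remaining cubes of $Q[2]$. They are therefore conditionally independent. By (8) and (9),
$$
\mathbf P(\text{loss})\le e_n\,\mathbf E\big[\mathbf 1_H\,\mathbf P(F\mid\mathcal F)\big]\le\frac{e_n}{g'}\,\mathbf P(H,\text{ no crossing})\le\frac{e_n}{g'}\,\mathbf P(\mathrm{Piv}).
$$
This is at most the gain (7) when $C\ge5^DC_3/(g'\kappa^{5^D})$. ∎

Take $\gamma=h$, $L=1$ and $\alpha=\beta$. By Theorem 2, $b_n(p)<\beta$ implies $p<p_*$. By Proposition 5 and Theorem 2, $b_n(p)\ge\beta$ implies $p_*\le p+\varepsilon_n$, for $p$ in the stated range. Hence:

**Theorem 3.** *Let the kernel be ordered, with $p_*\le1-2\kappa$. Put*
$$
p_n=\min\{p\ge\kappa:\ b_n(p)\ge\beta\}.
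$$
*As soon as $\varepsilon_n(1,\beta)\le\kappa$,*
$$
p_n\le p_*\le p_n+C\,\frac{(\log n)^D}{n}, \tag{10}
$$
*where $C$ is computable from $D,k,M,\kappa$.*

### An arbitrary initial law

Let the kernel be ordered, let $\gamma$ be arbitrary, and let $\kappa<p\le1-\kappa$. Write $\varepsilon_{L,n}=\varepsilon_n(L,1-\delta)$. By Propositions 1 and 5, percolation at $p$ requires
$$
b_{L,n}(\gamma,p-\varepsilon_{L,n})<1-\delta\quad\text{for all }L,n\text{ with }p-\varepsilon_{L,n}\ge\kappa. \tag{11}
$$

For the converse we follow the sharpness method of Duminil-Copin, Raoufi and Tassion. It uses two published facts.

* **The OSSS inequality** ([14]; see [15] for general product spaces). If an algorithm determines an event $A$ of finitely many independent variables, and reads the variable $x$ with probability $\rho_x$, then $\mathbf P(A)(1-\mathbf P(A))\le\sum_x\rho_xI_x$.
* **A lemma on differential inequalities** ([16, Lemma 3.1]). Let $f_0,f_1,\dots$ be uniformly bounded, nonnegative, increasing differentiable functions on $[0,s_0]$, converging to $f$. Suppose that $f_t'\ge c\,t f_t/\sum_{i<t}f_i$ for some $c>0$ and all $t\ge1$. Then there is $s_1\in[0,s_0]$ such that $f_t(s)$ decays exponentially for $s<s_1$, and $f(s)>0$ for $s>s_1$.

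Suppose that there is no percolation at some $p'<p$. We may take $p'\ge\kappa$. Fix $p''\in(p',p)$. Let $f_t(s)$ be the probability of $\mathcal A(U,t)$ under $\mathbf P_{\gamma,p''}$ with painting probability $s$, and put $f_0=1$.

The model at $p'$ arises from that at $p''$ by adding marks with probability $1-p'/p''$. These extra marks cover all children of a unit cube with probability $s_0=(1-p'/p'')^{k^D}$. So there is no percolation for $s\le s_0$.

It follows that $f_t(s_0)\to0$. Otherwise all the events $\mathcal A(U,t)$ would occur together with positive probability, and painting $U$, which is independent of them, would create an unbounded cluster.

To determine $\mathcal A(U,t)$, choose $i$ uniformly from $\{1,\dots,t\}$. Read the unit cubes of $U[t]$ that meet $\partial U[i]$. Then keep reading those that meet an already discovered chain from $\partial U[i]$. A cube at distance $a$ from this surface is read with probability at most $f_a$. As $i$ varies, each distance occurs at most twice, so $\rho_x\le4t^{-1}\sum_{a<t}f_a$.

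For large $t$ we have $f_t\le1/2$ on $[0,s_0]$. The OSSS inequality and (3) then give
$$
f_t'\ge\frac{t f_t}{16\sum_{a<t}f_a}.
$$
Replacing the finitely many earlier functions by $e^s$ makes this inequality valid for all $t\ge1$. Since the limit vanishes on $[0,s_0]$, the lemma shows that $f_t(0)$ decays exponentially.

Consequently $1-b_{L,\infty}(\gamma,p'')\le L^Df_{RL}(0)\le\delta$ for some $L$. For this $L$ and any $n$ with $\varepsilon_{L,n}\le p-p''$, condition (11) fails. We arrive at:

**Theorem 4.** *For an ordered kernel and any $\gamma$, condition (11) is necessary for percolation at $p$, and sufficient for percolation at every $p'<p$. Thus, whenever $p$ exceeds the critical value for $\gamma$, one finite-depth inequality certifies the absence of percolation and the decay (2).*

## 5 THE SIMPLEST MODELS

### Homogeneous diffusion on a segment

The example of [1] is Brownian motion on a segment, absorbed at both ends and branching at a constant rate. In dimensionless variables the segment is $[0,\zeta]$, and the kernel has the symmetric density
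$$
K(z,z')=\frac{\sinh z\,\sinh(\zeta-z')}{\sinh\zeta}=\frac12e^{-(z'-z)}\,\frac{(1-e^{-2z})(1-e^{-2(\zeta-z')})}{1-e^{-2\zeta}},\qquad z\le z'.
$$
The distance to the nearer end is a diffusion absorbed at $0$ and reflected at $h=\zeta/2$. With this distance as the type, the model is ordered.

Define $\epsilon>0$ by $e^{-\epsilon}=1-e^{-2\zeta}$. Each factor in the last numerator is at most $e^{-\epsilon}$. Hence, for all $z,z'$ and both signs,
$$
K(z,z')\le\tfrac12e^{-|z'-z|-\epsilon}\le\tfrac12e^{-|z'-z\pm\epsilon|}. \tag{12}
$$

Let $S_Q$ be an unabsorbed branching random walk indexed by the cubes, equal to $\zeta/2$ on the unit cubes, with step density $\frac12e^{-|z|}$. For $Q$ of level $j$, put $S_Q^\pm=S_Q\mp\epsilon j$. The transition densities of $S^\pm$ are the right-hand sides of (12).

In each of these two walks, accept a step with probability equal to $K(z,z')$ divided by its transition density, where $K=0$ outside the segment. Colour a cube black when its step is rejected. This produces two coupled copies of the model, each with $\gamma=h$.

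A cube of level $n$ that is white in the first copy has $S_Q>\epsilon n$. One that is white in the second has $S_Q<\zeta-\epsilon n$. So, once $2\epsilon n\ge\zeta$, every cube of level $n$ lies in the black set of at least one copy.

Consider a two-dimensional layer of level-$n$ cubes in $[0,L]^D$. By planar duality, either the black set of the first copy crosses it in the first direction, or the black set of the second copy crosses it in the second direction. These two events have the same probability, which is therefore at least $1/2$ for every $L$.

Under (2), this probability would be at most $CL^{D-1}e^{-c(L-1)}$. So (2) fails, and Theorem 2 shows that (4) holds. Theorem 1 now gives:

**Theorem 5.** *For homogeneous diffusion on a segment, the black cubes almost surely form a single unbounded cluster. This holds for every $\zeta<\infty$, every initial law, and all $D,k\ge2$.*

Thus the finite critical value expected in [1] does not exist.

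Other diffusions do have a non-percolating phase. A strong constant drift towards a reflecting end $h$ makes $K(x,[h/2,h])$ arbitrarily close to $1$, uniformly for $x\ge h/2$. With $\gamma=h$, the white set then contains a Mandelbrot set with retention probability close to $1$. In the plane this excludes black percolation, by [2] and the corollary below.

### Mandelbrot's model

Now let $E$ be one point. The unit cube contains a *sheet* if no chain inside it joins two prescribed opposite faces.

For $p<p_*$, Theorem 1 shows that there is almost surely no sheet. For $p\ge p_*$, estimate (2) shows that $[0,k^m]^D$ is uncrossed with positive probability when $m$ is large. Rescale this cube to $U$ and require that the first $m$ levels contain no marks. This gives a sheet with positive probability.

For $D=2$, duality identifies a sheet with a white crossing in the other direction. So $p_*$ is the critical probability $p_c(k)$ of [2].

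Finally, $b_n$ is here an explicitly computable polynomial with integer coefficients, and $\beta$ is rational. If $p_*<1$, fix $\kappa$ with $p_*\le1-2\kappa$. Then (10) determines $p_*$ to any prescribed accuracy.

**Corollary.** *In Mandelbrot percolation, for all $D,k\ge2$:*

1. *Sheets have positive probability exactly when $p\ge p_*$. Their probability is therefore discontinuous at its threshold.*
2. *In the whole net, the removed cubes form one cluster for $p<p_*$ and satisfy (2) for $p\ge p_*$.*
3. *The number $p_*$ is computable, and $O(\varepsilon^{-1}\log^D(1/\varepsilon))$ generations suffice for accuracy $\varepsilon$. In particular, this holds for the planar critical probability $p_c(k)$.*

Part 1 removes the restriction to large $k$ in [6, Corollary 1.4]. Part 3 supplies convergent upper bounds and a rate, which the results of [8] do not give.

## 6 SUMMARY AND DISCUSSION

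For ordered kernels started from the top type, the single criterion (4) replaces the two conditions of [1], and (10) bounds the error made by stopping after finitely many generations. For other initial laws, condition (11) determines the critical value exactly. The example of [1] percolates for all values of its parameter.

Three limitations should be stated.

First, for a general $\gamma$ we do not decide what happens at the critical value itself, and we give no rate of approximation.

Second, for regular kernels without an order, (4) characterizes the existence of a single cluster, but we have only shown it to be sufficient for percolation. Our necessary conditions use the order, most importantly through Harris's inequality in (9).

Third, our constants are very large, so (10) does not by itself improve the numerical bounds of [8]. We also do not know whether its rate is optimal.
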